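\documentclass[letterpaper,12pt,leqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{nparagraph}[1][]
 {\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem.\ #1}\ \ignorespaces}
 {\par\medskip}
\numberwithin{equation}{theorem}

\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\SS{\mathbb{S}}
\def\V{\mathcal{V}}
\def\d{\partial}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\gl{\mathfrak{gl}}
\def\k{\mathbf{k}}
\def\bas{\mathrm{bas}}
\def\hor{\mathrm{hor}}

\begin{document}

\title{Gelfand-Fuchs cohomology for affine superspaces\\ by localization}
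\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents
\vskip 3em

\setcounter{section}{-1}
\section{Introduction}

Let $\k$ be a field of characteristic $0$, and let $\V_{m,n}$ be the Lie superalgebra of formal vector fields at the origin of the
affine superspace $\A^{m,n}$, which has $m$ even and $n$ odd coordinates. The subject of this paper is its continuous cohomology
$H^\bullet(\V_{m,n},\k)$.

This cohomology was found by Gelfand and Fuchs for $n=0$ (\cite{GF}), by Koszul for $m=0$ (\cite{Koszul}, see also \cite{FL}), and by
Astashkevich and Fuchs for $m\le n$ (\cite{AF}). Pimenov treated $n=1$ in \cite{P1} and the remaining cases in \cite{P2}.
We give a short proof of his theorem which relies on none of these calculations.

\begin{atheorem}[Pimenov]
\label{thm_A}
If $m\ge n\ge 0$, then
$$
H^\bullet(\V_{m,n},\k)\ \cong\ H^\bullet(\SS^{2n}X_{2(m-n)},\k).
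$$
\end{atheorem}

In this formula $\SS$ is the suspension, and $X_{2r}$ is the part of the universal principal $GL(m,\CC)$-bundle lying over the
$2r$-skeleton of $BGL(m,\CC)$, for the decomposition into Schubert cells.

\begin{nparagraph}
The cochain algebra $C$ of $\V_{m,n}$ has $n$ commuting generators $y_\alpha$ dual to the odd translations. As soon as one of them is
inverted, $C$ becomes a de Rham complex. So the problem is concentrated at $y=0$, that is, in the local cohomology complex $D$, which is obtained
from $C$ by replacing polynomials in the $y_\alpha$ with their polar parts. This complex contains the cocycle
$\tau=\prod_\alpha dy_\alpha/y_\alpha$. Write $W_r$ for the Weil algebra modulo products of more than $r$ curvatures.
Our main tool is the following.

\begin{atheorem}
\label{thm_B}
If $r=m-n\ge0$, then restriction and multiplication by $\tau$ are quasi-isomorphisms
$$
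W_r(\gl(m))\ \longleftarrow\ W_r(\gl(m,n))\ \longrightarrow\ D[n].
$$
\end{atheorem}

The complex on the left is the standard model of $X_{2r}$. The number $m-n$ appears because $\tau$ uses up $n$ of the $m$
anticommuting generators dual to the even translations. The shift by $2n$ is the degree of $\tau$ in local cohomology.
\end{nparagraph}

\begin{nparagraph}[Earlier work.]
The only previous proof of theorem \ref{thm_A} known to us is that of \cite{P2}. It first determines the cohomology of $\gl(m,n)$ with
coefficients in $\Sigma^\lambda(V)\otimes\Sigma^\lambda(V^*)$ for all Young diagrams $\lambda$, by induction on $m$ (in \cite{P1}) and then on $n$.
It then compares the higher differentials of the spectral sequences for $\V_{m,n}$ and $\V_{n-1,m+1}$, and applies the theorem of \cite{AF}.
These steps are not needed here, and we do not reprove the result on Schur functors. The representation theory that we use
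is the classical invariant theory of the ordinary group $GL(m)$.

Several of our ingredients have precedents. The count in lemma \ref{lemma_onto} is the one of Gelfand and Fuchs, carried out in $D$
instead of $C$; it was applied to $C$ in the super case in \cite{P1}. For $n=0$ theorem \ref{thm_B} is the familiar
Weil algebra form of their theorem. Lemma \ref{lemma_stable} for $p=0$ is due to Fuchs and Leites (\cite{FL}), and in general it
is close to the case of diagrams with at most $m-n$ rows in \cite{P2}. Complexes like $D$, in which even generators are replaced by delta
functions, go back to the integral forms of Bernstein and Leites (\cite{BL}), and are studied for Lie superalgebras in \cite{SZ} and \cite{CG}.
The idea of localizing over the odd part of a Lie superalgebra appears in the work of Duflo and Serganova (\cite{DS}).
\end{nparagraph}

\begin{nparagraph}[Outline of the paper.]
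Section \ref{sec_notations} sets up the complexes and lists the textbook facts that we use. Section \ref{sec_gl} deals with the
left arrow of theorem \ref{thm_B}. In section \ref{sec_V} we treat the right arrow and deduce theorem \ref{thm_A}.
Two closing remarks cover the case $m<n$ and the ring structure.
\end{nparagraph}

\section{Notations and recollections}
\label{sec_notations}

Let $z^1,\ldots,z^{m+n}$ be the coordinates on $\A^{m,n}$, the first $m$ being even, and let $|a|$ be the parity of $z^a$.
The indices $a,b,c$ are arbitrary, the \emph{even} indices $i,j$ run over $\{1,\ldots,m\}$, and the \emph{odd} indices
$\alpha,\beta$ run over $N=\{m+1,\ldots,m+n\}$. We put $\g=\gl(m,n)$, $\h=\gl(m)$ and $G=GL(m)$, and regard
$\h\subset\g\subset\V_{m,n}$ as linear vector fields. The symbol $\k[\ldots]$ stands for a free supercommutative algebra.
Signs are governed by the total parity, for which differentials are odd.

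\begin{nparagraph}[Cochains of $\V_{m,n}$.]
The algebra $C$ of continuous cochains is freely generated in degree $1$ by the Taylor coefficients of the universal odd vector field
$Q=\sum Q^a\d_a$. Here $Q^a\in C[[z]]$ has parity $|a|+1$. The differential is given by the Maurer-Cartan equation
\begin{equation}
\label{equ_MC}
dQ^a=-\sum_b Q^b\,\d_bQ^a,\qquad dz^a=0.
\end{equation}
A generator $\d_{b_1}\cdots\d_{b_\ell}Q^a(0)$ has one upper index and $\ell$ supersymmetric lower indices. We give it \emph{weight} $\ell-1$;
the differential preserves weight. The generators of weights $-1$, $0$ and $1$ are
$$
\theta^a=Q^a(0),\qquad \omega^a_b=-\d_bQ^a(0),\qquad \Gamma^a_{cb}=\d_c\d_bQ^a(0).
$$
The $\theta^i$ are odd, while the $y_\alpha:=\theta^\alpha$ are even. The parity of $\omega^a_b$ is $|a|+|b|+1$.
From (\ref{equ_MC}) we get
\begin{equation}
\label{equ_structure}
d\theta^a=\sum_b\theta^b\omega^a_b,\qquad
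d\omega^a_b=(-1)^{|b|}\sum_c\omega^c_b\omega^a_c+\sum_c\theta^c\Gamma^a_{cb}.
\end{equation}

An even vector field $h$ acts on $C$ by two derivations, the contraction $\iota_h$ and the Lie derivative $L_h=d\iota_h+\iota_hd$.
For the Euler field $\sum z^a\d_a$ the Lie derivative is minus the weight. The contractions by $\h$ are spanned by the partial derivatives in the
$\omega^i_j$. The Lie derivatives along $\h$ integrate to an action of $G$, for which even indices are tensor indices and odd
indices are just labels.
\end{nparagraph}

\begin{nparagraph}[Weil algebras.]
The Weil algebra $W(\g)=\k[\omega^a_b,d\omega^a_b]$ is also freely generated by the $\omega^a_b$ and the curvatures
$$
R^a_b=d\omega^a_b-(-1)^{|b|}\sum_c\omega^c_b\omega^a_c .
$$
The curvatures have degree $2$ and are killed by contractions. The ideal $(R)$ that they generate is stable under $d$, and
$(R)^p/(R)^{p+1}$ is the cochain complex $C^\bullet(\g,S^p\g^*)$ shifted by $2p$. We set $W_r(\g)=W(\g)/(R)^{r+1}$, and likewise for $\h$.
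The restriction $W_r(\g)\to W_r(\h)$ kills every generator having an odd index. By (\ref{equ_structure}) there is a map of dg algebras
\begin{equation}
\label{equ_weil}
W(\g)\to C,\qquad \omega^a_b\mapsto\omega^a_b,\qquad R^a_b\mapsto\sum_c\theta^c\Gamma^a_{cb}.
\end{equation}
It commutes with contractions by $\h$, and its image has weight zero.
\end{nparagraph}

\begin{nparagraph}[Spectral sequence.]
\label{par_basic}
By an \emph{$\h$-complex} we mean a dg module $M$ over $W(\h)$ with contractions $\iota_h$, $h\in\h$, which satisfy the Leibniz rule and the Cartan relations,
and whose Lie derivatives integrate to a rational action of $G$. The common kernel of the contractions is the \emph{horizontal} part $M_\hor$, and
$M_\bas=(M_\hor)^G$ is the \emph{basic} subcomplex. One has $M=\Lambda^\bullet\h^*\otimes M_\hor$. The filtration by the degree
of the second factor is finite in each total degree. Since $G$ is reductive, it gives the usual Hochschild-Serre spectral sequence (see \cite{GHV})
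$$
E_1^{pq}=H^q(\h,\k)\otimes M_\bas^p,\qquad E_2^{pq}=H^q(\h,\k)\otimes H^p(M_\bas)\ \Rightarrow\ H^{p+q}(M).
$$
Consequently, \emph{a map of $\h$-complexes which is a quasi-isomorphism on basic subcomplexes is a quasi-isomorphism.}
\end{nparagraph}

\begin{nparagraph}[The spaces $X_{2r}$.]
For each $r\ge0$ there is a classical isomorphism of algebras
\begin{equation}
\label{equ_X}
H^\bullet(W_r(\h))\cong H^\bullet(X_{2r},\k).
\end{equation}
We recall the reason. The algebra $B=W_r(\h)_\bas=\k[c_1,\ldots,c_m]/(\deg>2r)$ is the cohomology of the $2r$-skeleton of $BGL(m,\CC)$.
Polynomial forms on the skeleton vanish above degree $2r$, so a choice of Chern forms maps $B$ to them quasi-isomorphically.
The principal bundle $X_{2r}$ therefore has the model $\Lambda[e_1,e_3,\ldots,e_{2m-1}]\otimes B$ with $de_{2i-1}=c_i$ (see \cite{FOT}).
Sending the $e_{2i-1}$ to invariant transgression cochains maps this model to $W_r(\h)$, and the map is an isomorphism on the term $E_1$ above.
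\end{nparagraph}

\begin{nparagraph}[Invariants of $GL(m)$.]
\label{par_invariants}
We use two statements from \cite{Weyl}.
\begin{enumerate}[label=\alph*)]
\item In a supercommutative algebra generated by components of tensors, the $G$-invariants are spanned by \emph{complete contractions}.
These are the products of generators in which the upper and lower tensor indices are matched in pairs and summed over.
\item If $\ell\le m$, the invariant polynomials in the commuting components of $\ell$ vectors and $\ell$ covectors are freely generated by the
$\ell^2$ pairings.
\end{enumerate}
The second follows from the first, because every $\ell\times\ell$ matrix factors through $\k^m$.
\end{nparagraph}

\begin{nparagraph}[Poincar\'e lemma.]
\label{par_poincare}
For any set of even or odd variables $t$ the dg algebra $\k[t,dt]$ has cohomology $\k$. For one even variable $y$, the cohomology of
$\k[y^{\pm1},dy]$ has basis $1$, $dy/y$.
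\end{nparagraph}

\section{Cohomology of $\gl(m,n)$}
\label{sec_gl}

Let $r=m-n\ge0$. We only need the coefficients $S^p\g^*$ with $p\le r$. In this range there are no relations among the $G$-invariants,
and the calculation reduces to a change of variables.

\begin{lemma}
\label{lemma_stable}
For $0\le p\le r$ the restriction $C^\bullet(\g,S^p\g^*)_\bas\to C^\bullet(\h,S^p\h^*)_\bas$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $P=\k[u_s^a,v_{sa}]$, $1\le s\le p$, be the symmetric algebra on $p$ copies of the standard representation of $\g$ and $p$ copies of its dual.
The variables $u_s^a$ and $v_{sa}$ have degree $0$ and parity $|a|$. In $C^\bullet(\g,P)=\k[\omega,u,v]$ we have
$$
d\omega^a_b=(-1)^{|b|}\sum_c\omega^c_b\omega^a_c,\qquad
du^a_s=-\sum_b u^b_s\omega^a_b,\qquad
dv_{sb}=(-1)^{|b|}\sum_a\omega^a_bv_{sa},
$$
and the elements $q_{st}=\sum_a u^a_sv_{ta}$ are cocycles.

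With respect to $G$, the horizontal generators consist of $n+p$ vectors $\omega^i_\beta,u^i_s$ and $n+p$ covectors $\omega^\alpha_i,v_{ti}$,
all with even components, and of the odd scalars $\omega^\alpha_\beta,u_s^\alpha,v_{t\beta}$. As $n+p\le m$, statement \ref{par_invariants}(b) shows that
$C^\bullet(\g,P)_\bas$ is freely generated by these scalars and by the pairings
$$
\sum_i\omega^i_\beta\omega^\alpha_i,\qquad \sum_iu^i_s\omega^\alpha_i,\qquad \sum_i\omega^i_\beta v_{ti},\qquad \sum_iu^i_sv_{ti}.
$$
Up to signs and to adding polynomials in the scalars, these pairings are $d\omega^\alpha_\beta$, $du^\alpha_s$, $dv_{t\beta}$ and $q_{st}$ respectively.
Thus the scalars, their differentials and the $q_{st}$ are free generators as well. By \ref{par_poincare} the cohomology is $\k[q_{st}]$.

Killing all variables with an odd index maps $C^\bullet(\g,P)_\bas$ to the analogous complex for $\h$, which is the polynomial
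algebra on the $\sum_iu^i_sv_{ti}$ with zero differential. By the above, this map is a quasi-isomorphism. It preserves the degree in each $u_s$ and each $v_s$,
and it commutes with permutations of the $p$ pairs $(u_s,v_s)$. The map in the lemma is its multilinear and symmetric part, which is a direct summand.
\end{proof}

\begin{proposition}
\label{prop_restriction}
The restriction $W_r(\g)\to W_r(\h)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Filter the two basic subcomplexes by the powers of $(R)$. These filtrations are finite, and on the graded pieces we obtain the maps of
lemma \ref{lemma_stable}. Now apply \ref{par_basic}.
\end{proof}

\section{Cohomology of $\V_{m,n}$}
\label{sec_V}

For a subset $J\subset N$ put $C_J=C[y_\alpha^{-1}:\alpha\in J]$. The derivations $d$, $\iota_h$ and $L_h$ extend to $C_J$, and
$y_\alpha^{-1}$ has degree $-1$ and weight $1$. Let $\Lambda_J\subset C_J$ be the subalgebra generated by the cocycles $dy_\alpha/y_\alpha$, $\alpha\in J$,
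which have degree $1$. In particular $C_\emptyset=C$ and $\Lambda_\emptyset=\k$.

\begin{lemma}
\label{lemma_open}
If $J\neq\emptyset$, then $\Lambda_J$ is the exterior algebra on these cocycles, and the inclusion $\Lambda_J\subset C_J$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Pick $\beta\in J$ and write $Q^a=A^a+z^\beta B^a$, where the series $A^a$ and $B^a$ do not involve the odd coordinate $z^\beta$. Their coefficients freely generate $C$.
Setting $z^\beta=0$ in (\ref{equ_MC}) gives
$$
dA^a=-A^\beta B^a-\sum_{b\ne\beta}A^b\,\d_bA^a.
$$
The constant term of $A^\beta$ is $y_\beta$, so this series is invertible over $C_J$. Hence passing from the coefficients of the $B^a$ to
those of the $dA^a$ is an invertible change of generators, and
$$
C_J=\bigotimes_{\alpha\in J}\k[y_\alpha^{\pm1},dy_\alpha]\otimes\k[t,dt],
$$
where $t$ runs over the remaining coefficients of the $A^a$. The lemma follows from \ref{par_poincare}.
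\end{proof}

\begin{nparagraph}[The complex of polar parts.]
\label{par_D}
Define the dg $C$-module
$$
D=C_N\Big/\sum_{\alpha\in N}C_{N\setminus\{\alpha\}}.
$$
It has a basis formed by the monomials in which every $y_\alpha$ has a negative exponent. The contractions descend to $D$.
The Lie derivative along the Euler field is homotopic to zero, so the inclusion of the weight zero part $D_0\subset D$ is a quasi-isomorphism.
The $y_\alpha$ are $G$-invariant, and $D_0$ is an $\h$-complex.

Consider the basic cocycle $\tau=\prod_{\alpha\in N}dy_\alpha/y_\alpha\in C_N$, of degree $n$ and weight $0$.
The class $\delta\in D$ of $\prod y_\alpha^{-1}$ is killed by each $y_\alpha$. Therefore (\ref{equ_structure}) shows that in $D$
\begin{equation}
\label{equ_tau}
\tau=\delta\prod_{\alpha\in N}\eta^\alpha,\qquad\text{where}\quad \eta^\alpha=\sum_i\theta^i\omega^\alpha_i .
\end{equation}

Assume from now on that $r=m-n\ge0$, and let $I\subset C$ be the ideal generated by all the $\theta^a$. The element (\ref{equ_tau}) is killed by the
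$y_\alpha$, and it has degree $n$ in the $m$ odd variables $\theta^i$. Hence $I^{r+1}\tau=0$ in $D$. Since (\ref{equ_weil}) sends the curvatures into $I$,
we obtain a map of $\h$-complexes, raising degree by $n$,
$$
\phi\colon W_r(\g)\to D_0,\qquad \phi(w)=w\tau.
$$
In computing $\phi$ we may replace $R^a_b$ by $\sum_i\theta^i\Gamma^a_{ib}$, the sum being over even indices only.
\end{nparagraph}

\begin{lemma}
\label{lemma_onto}
The map $\phi$ is surjective on basic subcomplexes.
\end{lemma}

\begin{proof}
By \ref{par_invariants}(a), the space $(D_0)_\bas$ is spanned by elements of weight zero of the form $f\cdot\prod y_\alpha^{-k_\alpha}$, where all $k_\alpha\ge1$ and
$f$ is a nonzero complete contraction of generators other than $y_\alpha$ and $\omega^i_j$. Suppose that $f$ has $\ell$ factors $\theta^i$, and $p$ factors of positive weights
$w_1,\ldots,w_p$. As the total weight is zero,
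$$
\ell=\sum_\alpha k_\alpha+\sum_s w_s\ \ge\ n+p.
$$

Each $\theta^i$ is contracted either with some $\omega^\alpha_i$ or with a factor of positive weight. A contraction of the first kind produces the odd
factor $\eta^\alpha$, so it occurs at most once for each $\alpha$. A factor of positive weight is symmetric in its even lower indices,
so it is contracted with at most one of the anticommuting $\theta^i$. Thus $\ell\le n+p$.

All these bounds must therefore be attained. This means that every $k_\alpha$ is $1$, every $\eta^\alpha$ is present, and every factor of positive weight is a $\Gamma$
which enters through $\sum_i\theta^i\Gamma^a_{ib}$. By (\ref{equ_tau}) our element equals $\pm\phi(w)$, where $w$ is a complete contraction of
curvatures and of generators $\omega^i_\alpha,\omega^\alpha_i,\omega^\alpha_\beta$. Such a $w$ is basic.
\end{proof}

\begin{lemma}
\label{lemma_into}
The map $\phi$ is injective.
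\end{lemma}

\begin{proof}
The map is $\k[\omega]$-linear and takes degree $p$ in the curvatures to degree $p$ in $\Gamma$, so we may fix $p\le r$. In monomial bases over $\k[\omega]$
it is then given by a finite matrix with entries in the polynomial ring $\k[\omega^\alpha_i]$. This ring is a domain, and $\k[\omega]$ is free over it.
So it is enough to show that the columns are independent for one numerical value of the $\omega^\alpha_i$. We choose the value for which the $\eta^\alpha$ are
$\theta^{r+1},\ldots,\theta^m$. Multiplication by $\theta^{r+1}\cdots\theta^m$ kills these variables and is injective on polynomials in the others.
It remains to prove that the substitution
$$
R^a_b\ \mapsto\ \sum_{i\le r}\theta^i\Gamma^a_{ib}
$$
is injective on polynomials of degree $p\le r$. For each nonzero monomial $\mu=\prod_{s=1}^pR^{a_s}_{b_s}$ we will find a monomial $\mu^\sharp$
which occurs in the image of $\mu$ and in the image of no other monomial.

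For each value $b\le r$ taken by the $b_s$, select one $s$ with $b_s=b$ and put $i_s=b$. Since $p\le r$, we can extend this choice to
distinct indices $i_1,\ldots,i_p\le r$. Put
$$
\mu^\sharp=\prod_{s=1}^p\theta^{i_s}\Gamma^{a_s}_{i_sb_s}.
$$
The unordered pairs $\{i_s,b_s\}$ are distinct, so $\mu^\sharp\ne0$. An occurrence of $\mu^\sharp$ in the image of a monomial matches the factors
$\Gamma$ bijectively with the factors $\theta$, each $\Gamma$ receiving a $\theta$ that carries one of its lower indices. The matching determines the monomial.
But there is only one such matching. For a selected $s$ both lower indices are $i_s$, so this factor receives $\theta^{i_s}$.
For any other $s$, the variable $\theta^{b_s}$ is either absent or taken by a selected factor, so this factor also receives $\theta^{i_s}$.

Hence $\mu^\sharp$ occurs only in the image of $\mu$. Its occurrences there differ by permutations of equal factors of $\mu$.
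Repeated factors are even, so the occurrences have the same sign and do not cancel.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_B}]
The left arrow is covered by proposition \ref{prop_restriction}. By the last two lemmas $\phi$ is an isomorphism on basic subcomplexes, so it is a
quasi-isomorphism by \ref{par_basic}. The right arrow is the composition of $\phi$ with the quasi-isomorphism $D_0\subset D$.
\end{proof}

We can now assemble the cohomology of $C$. Reduced cohomology is denoted by $\tilde H^\bullet$; in particular
$\tilde H^\bullet(\V_{m,n},\k)=H^\bullet(C/\k)$. Suspension shifts reduced cohomology by one, so the next statement is theorem \ref{thm_A}.

\begin{theorem}
If $m\ge n\ge0$, then $\tilde H^q(\V_{m,n},\k)\cong\tilde H^{q-2n}(X_{2(m-n)},\k)$ for all $q$.
\end{theorem}

\begin{proof}
Let $K$ be the total complex of the \v Cech double complex
$$
C\to\bigoplus_{|J|=1}C_J\to\bigoplus_{|J|=2}C_J\to\cdots\to C_N,
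$$
with $C$ in column $0$. If we forget $d$, this is the tensor product of the $n$ injections $\k[y_\alpha]\to\k[y_\alpha^{\pm1}]$ with the free algebra on the
other generators. So it is exact except at the last term, where the cokernel is $D$. We get a quasi-isomorphism $\epsilon\colon K\to D[-n]$.

The algebras $\Lambda_J$ form a subcomplex $K'\subset K$. It is the tensor product of the $n$ injections $\k\to\k\oplus\k\,dy_\alpha/y_\alpha$,
so $H^\bullet(K')$ is spanned by the class of $\tau\in\Lambda_N$, of total degree $2n$. By lemma \ref{lemma_open} the complexes
$C_J/\Lambda_J$ with $J\ne\emptyset$ are acyclic, so the projection $K/K'\to C/\k$ is a quasi-isomorphism. This gives a long exact sequence
\begin{equation}
\label{equ_les}
\cdots\to H^q(K')\to H^{q-n}(D)\to\tilde H^q(\V_{m,n},\k)\to H^{q+1}(K')\to\cdots
\end{equation}
Theorem \ref{thm_B} and (\ref{equ_X}) identify $H^{q-n}(D)$ with $H^{q-2n}(X_{2r},\k)$, and the class of $\tau$ with $1$.
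Hence the first arrow is injective for all $q$, and its cokernel is $\tilde H^{q-2n}(X_{2r},\k)$.
\end{proof}

\begin{remark}[Case $m<n$]
The construction of (\ref{equ_les}) does not use the assumption $m\ge n$. If $m<n$, every monomial of $D$ has weight at least $n-m>0$, so $D$ is acyclic.
We recover the isomorphism $H^\bullet(\V_{m,n},\k)\cong H^\bullet(S^{2n-1},\k)$ of \cite{AF}.
\end{remark}

\begin{remark}[Products]
The isomorphism of theorem \ref{thm_A} is one of algebras. For $n=0$ we have $D=C$ and $\tau=1$, and both arrows of theorem \ref{thm_B} are multiplicative.
For $n\ge1$ products of classes of positive degree vanish on the suspension, and we check that they vanish in $H^\bullet(C)$.

Let $F\subset K$ be the part of $\ker\epsilon$ of total degree greater than $r$ in the variables $\theta^a$, negative exponents included.
The \v Cech differential preserves this degree and $d$ does not lower it. So $F$ is a subcomplex with exact \v Cech rows, and it is acyclic.
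Every class in $H^\bullet(D)$ is represented by some $w\tau$ with $w\in W(\g)$ and $dw\in(R)^{r+1}$. Regard $w\tau$ as an element of the column $C_N$ of $K$.
Its differential lies in $F$, so $w\tau-f$ is a cocycle for some $f\in F$. The component of this cocycle in column $0$ lies in $I^{r+1}$.

Thus every class in the image of the map $\gamma\colon H^{\bullet-n}(D)\cong H^\bullet(K)\to H^\bullet(C)$ has a representative in $I^{r+1}$.
Such a class annihilates $H^\bullet(D)$, because $I^{r+1}\tau=0$ in $D$. Since $\gamma$ is $H^\bullet(C)$-linear, its image has zero multiplication.
By (\ref{equ_les}) this image contains all classes of positive degree.
\end{remark}

\end{document}
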